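\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\title{The unirationality of Kuga varieties in characteristic two}
\author{Claude}
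\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X_g^n$ be the moduli space of principally polarized abelian varieties of dimension $g$ with $n$ marked points.
Over the complex numbers, $X_4^n$ is not uniruled once $n \geq 3$.
We prove that in characteristic $2$ it is unirational for every $n$, and that the same holds for $X_g^n$ when $g \leq 3$.
The parametrizations come from Prym varieties of Artin-Schreier covers.
We deduce that no scalar-valued Siegel cusp eigenform of level one and degree at most $4$ is ordinary at $2$.
We also show that the result depends on the characteristic:
if $p \geq 11$ and $n \geq p-4$, then $X_4^n$ is not uniruled in characteristic $p$.\\
Keywords: Kuga variety, unirational, Prym variety, Artin-Schreier, Siegel modular form.\\
MSC: 14K10, 14M20, 14H40, 11F46.
\end{abstract}

\section{Introduction}

Let $\CA_g$ be the moduli space of principally polarized abelian varieties of dimension $g$.
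The {\it Kuga variety} $X_g^n$ is the coarse moduli space of tuples $(A,\Theta,x_1,\ldots,x_n)$,
where $(A,\Theta)$ is such an abelian variety and the $x_i$ are points of $A$.
In every characteristic, it is geometrically irreducible of dimension $g(g+1)/2+ng$.
A variety is {\it unirational} if it is the target of a dominant rational map from a projective space.
A variety of dimension $N$ is {\it uniruled} if it is the target of a dominant rational map from $Z \times \PP^1$ with $\dim Z=N-1$.
These maps are not required to be separable.

In characteristic $0$, for each $g$, only finitely many of the varieties $X_g^n$ are unirational.
This paper concerns the question whether the same is true in characteristic $p$.
Our main result is that it fails for abelian fourfolds when $p=2$.

\begin{theorem} \label{T1}
Let $1 \leq g \leq 4$. Then $X_g^n$ is unirational over $\FF_2$ for every $n \geq 0$.
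\end{theorem}

The principal case is $g=4$, where the general abelian variety is not a Jacobian.
The smaller values of $g$ need no separate argument.
We realize the general abelian variety as the Prym variety of a double cover with a single wild branch point.
Such Prym varieties are a characteristic $2$ version of those in \cite{Mum:prym}; see \cite{ACM}.
Over a fixed general pointed curve, the covers form a family $z^2+z=su$ which is linear in $s$.
Lifting any number of points to the cover then amounts to an additive change of the parameter $s$, and this preserves rationality.
Additive covers of the line were used to produce large Mordell-Weil ranks in \cite{BDS} and \cite{PU}.

Theorem \ref{T1} has arithmetic consequences.
Let $\ell$ be an odd prime and let $\VV$ be the $\QQ_\ell$-local system on the stack $\CA_g$ whose fibre at $A$ is $H^1(A,\QQ_\ell)$.

\begin{corollary} \label{C1}
Let $1 \leq g \leq 4$ and $n \geq 1$.
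Every eigenvalue of the geometric Frobenius on $H^i(\CA_g \otimes \overline{\FF}_2, \VV^{\otimes n})$ is an algebraic integer divisible by $2$.
\end{corollary}

\begin{corollary} \label{C2}
Let $1 \leq g \leq 4$ and $w \geq g+2$.
If $\sum a(T)q^T$ is a Siegel cusp form of degree $g$, weight $w$ and level one with coefficients in $\ZZ$,
then there exists $r$ such that $a(2^rT)$ is even for all $T$.
No eigenvalue of the Hecke operator $T(2)$ on the cusp forms of this degree, weight and level is a $2$-adic unit.
\end{corollary}

When $g=1$, Corollary \ref{C2} is a weak form of a theorem of Hatada \cite{Hat}.

To put Theorem \ref{T1} in context, we recall what is known over the complex numbers.
The varieties $X_4^1$ and $X_5^1$ are unirational by \cite{Ver} and \cite{FV}.
Ma \cite{Ma} related pluricanonical forms on $X_g^n$ to Siegel modular forms.
Poon, Salvati Manni and Sankaran \cite[Thm.\ 1]{PSS} then found the Kodaira dimension of $X_g^n$ for all $g \geq 2$ and $n \geq 1$.
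For $g=2,3,4$, it is zero when $n=7,5,3$ respectively, and it equals $\dim \CA_g$ for all larger $n$.
In characteristic $p$, the Kodaira dimension does not obstruct unirationality \cite{Shi}.
For $g=1$, Sawin \cite[Thm.\ 3.2]{Saw} used ordinary modular forms to show that $X_1^n$ is not uniruled when $p \geq 11$ and $n$ is large.
He asked about the remaining primes \cite[Question 3.3]{Saw}.

Our last result is the analogue of Sawin's theorem for abelian fourfolds.

\begin{theorem} \label{T2}
If $p \geq 11$ and $n \geq p-4$, then $X_4^n$ is not uniruled over $\overline{\FF}_p$.
If $p$ does not divide the value $\tau(p)$ of the Ramanujan function, then this holds for all $n \geq 3$.
\end{theorem}

Thus the question whether all the varieties $X_4^n$ are unirational is answered in every characteristic other than $3$, $5$ and $7$.
We do not settle these three cases.

The paper is arranged as follows.
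Section \ref{S2} describes the covers and their Prym varieties.
Section \ref{S3} constructs generic points on these Prym varieties and shows that they dominate $\CA_g$;
Theorem \ref{T1} follows in Section \ref{Smain}.
Corollaries \ref{C1} and \ref{C2} and Theorem \ref{T2} are proved in Section \ref{S4}, which ends with some questions.

\section{Artin-Schreier covers and Prym varieties} \label{S2}

In this section, $K$ is a perfect field of characteristic $2$.
We fix a smooth projective geometrically connected $K$-curve $B$ of genus $g \geq 1$,
a point $b \in B(K)$, and a uniformizer $t \in K(B)$ at $b$.

\subsection{Double covers with one branch point}

A $\ZZ/2$-cover $\pi:C \to B$ has an equation $z^2+z=f$.
It is determined by the class of $f \in K(B)$ modulo elements of the form $h^2+h$.
We call the cover {\it minimal} if it is \'etale away from $b$ and is ramified at $b$ with lower jump $1$.
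The second condition means that the class of $f$ in $\overline{K}((t))$ is represented by $c/t$ with $c \neq 0$.
Equivalently, the different has exponent $2$ above $b$.

For a minimal cover, $C$ has genus $2g$ by the Riemann-Hurwitz formula, and there is a unique point $\tilde b \in C(K)$ above $b$.
Over $\overline{K}$, the complete local ring at $\tilde b$ has a basis $1,y$ over $\overline{K}[[t]]$ with $y^2+ty=ct$.
Since $y$ has trace $t$, the trace map gives an exact sequence
\begin{equation} \label{Etrace}
0 \to \CO_B \to \pi_*\CO_C \to \CO_B(-b) \to 0.
\end{equation}

\subsection{The Prym variety}

The {\it Prym variety} $P$ of a minimal cover is the kernel of the norm map $\Nm:\Jac(C) \to \Jac(B)$.
The covers in characteristic $2$ which give principally polarized Prym varieties are classified in \cite{ACM}.
We include a proof in the case that we need.

\begin{lemma} \label{Lprym}
The group scheme $P$ is an abelian variety of dimension $g$.
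The canonical polarization of $\Jac(C)$ restricts to twice a principal polarization of $P$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed.
If $M$ is a non-trivial line bundle of degree $0$ on $B$, then $H^0(C,\pi^*M)=0$ by (\ref{Etrace}).
The same sequence shows that $H^1(B,\CO_B) \to H^1(C,\CO_C)$ is injective.
So $\pi^*:\Jac(B) \to \Jac(C)$ is a closed immersion.
The norm map is dual to $\pi^*$, so $P$ is the abelian subvariety complementary to $\Jac(B)$. It has dimension $g$.

The polarizations induced on $\Jac(B)$ and on $P$ have the same kernel, namely the scheme-theoretic intersection $\Jac(B) \cap P$.
The first kernel is $\Jac(B)[2]$ because $\Nm \circ \pi^*=2$.
So the second is killed by $2$ and has order $2^{2g}$, and hence equals $P[2]$.
The claim follows from \cite[\S 23, Thm.\ 3]{Mum:av}.
\end{proof}

\subsection{A linear family of covers} \label{Slinear}

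Suppose that $B$ is ordinary.
The regular differentials on $B_{\overline{K}}$ fixed by the Cartier operator form an $\FF_2$-vector space of dimension $g$,
and they span the space of all regular differentials.
The group $H^1(B_{\overline{K}},\ZZ/2)$ has order $2^g$. See \cite{Se:top} for these facts.

We call $(B,b)$ {\it admissible} if $B$ is ordinary and no non-zero Cartier-fixed regular differential vanishes at $b$.
On an ordinary curve, this excludes finitely many points.
Since the generic curve is ordinary, the generic pointed curve of genus $g$ is admissible.

\begin{lemma} \label{Lpolar}
Let $(B,b)$ be admissible.
\begin{enumerate}
\item No non-zero linear combination of the $t^{-2^i}$ with $0 \leq i<g$ is the polar part of a function on $B_{\overline{K}}$ which is regular away from $b$.
\item There is a function $u \in K(B)$, regular away from $b$, with polar part $\sum_{i=0}^g c_it^{-2^i}$, where $c_g=1$ and $c_0 \neq 0$.
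\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_1,\ldots,\omega_g$ be a Cartier-fixed basis and let $a_j=\res_b(\omega_j/t)$.
By admissibility, the $a_j$ are linearly independent over $\FF_2$.
Since $\omega_j$ is Cartier-fixed, $\res_b(t^{-2^i}\omega_j)=a_j^{2^i}$.
The Moore matrices $(a_j^{2^i})$, formed with $0 \leq i<g$ and with $1 \leq i \leq g$, are both invertible.
By Serre duality, a polar part at $b$ comes from a function regular elsewhere exactly when it pairs to zero with every $\omega_j$.
This proves (1), and proves (2) over $\overline{K}$.
The function $u$ is unique if its expansion in $t$ is required to have no constant term. It is then defined over $K$.
\end{proof}

\begin{notation} \label{Nfamily}
Let $(B,b)$ be admissible and let $u$ be as in Lemma \ref{Lpolar}.
For $s$ in a perfect extension of $K$, let $C_s \to B$ be the cover with equation
$$z^2+z=su,$$
and let $\rho(s)=\sum_{i=0}^g (c_is)^{2^{-i}}$.
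When $C_s$ is minimal, let $P_s$ be its Prym variety.
\end{notation}

\begin{proposition} \label{Plinear}
Let $\Omega$ be an algebraically closed extension of $K$.
\begin{enumerate}
\item The cover $C_s$ is minimal if $\rho(s) \neq 0$ and is \'etale if $\rho(s)=0$.
\item The curves $C_s$ form a smooth family over the open subset $\rho \neq 0$ of the affine line with coordinate $s^{2^{-g}}$.
\item Every minimal cover of $B_\Omega$ is isomorphic to $C_s$ for some $s \in \Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
We remove the even powers of $t$ from the polar part, as one does to reach the standard form of an Artin-Schreier equation \cite[Section 3.3]{PZ}.
Let
$$h_s=\sum_{0 \leq j<i \leq g}(c_is)^{2^{j-i}}t^{-2^j}.$$
If $u_0$ is the difference between $u$ and its polar part, then
\begin{equation} \label{Estandard}
su+h_s^2+h_s=\rho(s)/t+su_0.
\end{equation}
Since $u_0$ is regular at $b$, this proves (1).
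Near $b$, the function $y=t(z+h_s)$ satisfies $y^2+ty=\rho(s)t+su_0t^2$.
This equation is smooth along $t=0$ when $\rho(s) \neq 0$, which proves (2).

For (3), consider the additive map which sends $s \in \Omega$ to the class of $su$.
We claim that it is injective.
Suppose $su=\phi^2+\phi$.
Then $\phi$ is regular away from $b$, and $\rho(s)=0$ by (1).
By (\ref{Estandard}), the polar part of $\phi$ is $h_s$.
So $h_s=0$ by Lemma \ref{Lpolar}.
The coefficient of $t^{-2^{g-1}}$ in $h_s$ is $s^{1/2}$, and thus $s=0$.

Now $\rho(s)^{2^g}$ is a separable polynomial in $s$ of degree $2^g$, because $c_g=1$ and $c_0 \neq 0$.
Its $2^g$ roots give distinct \'etale classes, and therefore give all of $H^1(B_\Omega,\ZZ/2)$.
Given a minimal cover with local class $c/t$, choose $s$ with $\rho(s)=c$.
The class of the cover differs from that of $su$ by an \'etale class, so it is also the class of a multiple of $u$.
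\end{proof}

\section{Kuga varieties in characteristic two} \label{S3}

\subsection{Generic points of Prym varieties}

Call an extension of a perfect field $K$ {\it perfectly rational} if it is the perfect closure of a rational function field $K(y_1,\ldots,y_r)$.
Such a field is the union of the rational function fields $K(y_1^{2^{-j}},\ldots,y_r^{2^{-j}})$.
A tower of two perfectly rational extensions is perfectly rational.
The next result holds in every genus.

\begin{proposition} \label{Ppoints}
Let $(B,b)$ be an admissible pointed curve over a perfect field $K$ of characteristic $2$, and let $n \geq 0$.
There exist a perfectly rational extension $K'$ of $K$, an element $s \in K'$ transcendental over $K$,
and points $x_1,\ldots,x_n \in P_s(K')$ with the following property.
If $L \subset K'$ is the perfect closure of $K(s)$, then $(x_1,\ldots,x_n)$ is a generic point of the $L$-variety $P_s^n$.
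\end{proposition}

\begin{proof}
Let $d=4g-1$.
The linear system $|db|$ on $B$ is very ample of dimension $d-g$.
Let $K_1$ be the perfect closure of the function field of $|db|^n$, and let $(D_1,\ldots,D_n)$ be the generic point.
Each $D_i$ is reduced and does not contain $b$.
So $\Lambda=\prod_i H^0(D_i,\CO_{D_i})$ is an \'etale $K_1$-algebra, and $u$ restricts to an element $\bar u \in \Lambda$.

Regard $\Lambda$ as a vector group over $K_1$ and consider the closed subgroup
$$U=\{(s,z) \in \GG_a \times \Lambda \mid z^2+z=s\bar u\}.$$
The projection $s:U \to \GG_a$ is finite and \'etale.
So the identity component $U^0$ is a smooth connected unipotent group of dimension one.
As $K_1$ is perfect, $U^0 \simeq \GG_a$ by \cite[15.5]{Bor}.
Let $K'$ be the perfect closure of $K_1(U^0)$.
It is perfectly rational over $K$, and $s \in K'$ is transcendental over $K_1$.
In particular, $C_s$ is minimal.

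Over $K'$, the element $z$ is a section of $\pi:C_s \to B$ above each $D_i$.
Its image is an effective divisor $\tilde D_i$ of degree $d$ with $\pi_*\tilde D_i=D_i$.
Let $x_i$ be the class of $\tilde D_i-d\tilde b$.
Its norm is the class of $D_i-db$, which is trivial. So $x_i \in P_s(K')$.

It remains to count transcendence degrees.
Since $s$ is transcendental over $K_1$, the point $(D_1,\ldots,D_n)$ has transcendence degree $n(d-g)$ over $L$.
The curve $C_s$ has genus $2g$ and $d>2(2g)-2$.
So $\tilde D_i$ belongs to a linear system of dimension $d-2g$ defined over $L(x_i)$.
Since $\tilde D_i$ determines $D_i$,
$$n(d-g) \leq \trdeg_L L(x_1,\ldots,x_n)+n(d-2g).$$
Thus $\trdeg_L L(x_1,\ldots,x_n) \geq ng=\dim P_s^n$.
\end{proof}

\subsection{A degenerating cover} \label{Sdegen}

To count the moduli of $P_s$, we let the cover degenerate.
The method of reading the monodromy of a Prym variety from anti-invariant cycles on a graph comes from \cite{FS} and \cite{ABH}.

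Let $k=\overline{\FF}_2$.
Let $(B_0,b_0)$ be a stable pointed $k$-curve of genus $g$ with $m=3g-2$ nodes.
The normalization of each component is a projective line with three special points.
Let $\Gamma$ be the dual graph and let $v_0$ be the vertex carrying $b_0$.
Orient the edges of $\Gamma$ and give each edge $e$ a sign $\epsilon(e)=\pm 1$, with $\epsilon(e)=1$ if $e$ meets $v_0$.

These data determine the dual graph $\tilde\Gamma$ of a $\ZZ/2$-cover $C_0 \to B_0$, built as follows.
Above the line for $v_0$, take the cover $z^2+z=1/t$, where $t$ is a coordinate vanishing at $b_0$.
Above the line for any other vertex $v$, take two copies $v^+$ and $v^-$ of that line.
Above each node $e$, glue the two fibres equivariantly to form nodes $e^+$ and $e^-$.
The gluing and the labels are chosen so that $e^+$ starts at $v^+$ if $e$ starts at $v \neq v_0$,
and $e^+$ ends at $v^{\epsilon(e)}$ if $e$ ends at $v \neq v_0$.
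The resulting cover is connected and is \'etale away from $b_0$.

Let $(\CB,b)$ be the universal deformation of $(B_0,b_0)$.
Its base is the spectrum of $R=k[[t_1,\ldots,t_m]]$, and the node $e$ has local equation $xy=t_e$.

\begin{lemma} \label{Ldeform}
The cover $C_0 \to B_0$ extends to a finite flat $\ZZ/2$-cover $\CC \to \CB$ which is \'etale away from $b$.
Its geometric generic fibre is a minimal cover of the generic pointed curve of genus $g$.
\end{lemma}

\begin{proof}
This is an instance of the local-to-global principle of \cite{BM}, and it can be checked directly.
Let $V$ be an affine neighborhood of $b_0$ in the smooth locus of $B_0$ on which $t$ generates the ideal of $b_0$.
Above $V$, the curve $C_0$ has equation $y^2+ty=t$, with involution $y \mapsto y+t$.
On the corresponding open subset of the formal completion of $\CB$, lift $t$ to a generator of the ideal of $b$ and use the same formulas.
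Above $B_0-\{b_0\}$, the \'etale cover lifts uniquely.
On the overlap, both lifts are \'etale, so they agree canonically and can be glued.
Grothendieck's existence theorem produces $\CC \to \CB$, whose discriminant divisor is $2b$.

The curve $\CC$ is smooth over $R$ at the closed point above $b_0$, and hence at all points above $b$.
Elsewhere it is \'etale over $\CB$.
So its generic fibre is smooth, and the different has exponent $2$ above $b$.
\end{proof}

Let $H^-$ be the anti-invariant part of $H_1(\tilde\Gamma,\QQ)$.
It consists of the chains $\sum_e \nu_e(e^+-e^-)$ such that
\begin{equation} \label{Eflow}
\sum_{e \text{ ends at } v}\epsilon(e)\nu_e=\sum_{e \text{ starts at } v}\nu_e \qquad \text{for all } v \neq v_0.
\end{equation}
There is no condition at $v_0$, since only one vertex lies above it.
We view each $\nu_e$ as a linear form on $H^-$.

\begin{lemma} \label{Lgraph}
If $g \leq 4$, one can choose $\Gamma$ and $\epsilon$ so that the quadratic forms $\nu_e^2$ span a space of dimension $g(g+1)/2$.
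\end{lemma}

\begin{proof}
Suppose $g=4$.
Start with the complete bipartite graph having an edge $e_{ij}$ from $v_i$ to $v'_j$ for $1 \leq i,j \leq 3$.
Insert $v_0$ in the middle of $e_{33}$, giving an edge $e'$ from $v_3$ to $v_0$ and an edge $e''$ from $v_0$ to $v'_3$.
Let $\epsilon(e_{22})=-1$ and let all other signs be $1$.
Write $\alpha,\beta,\gamma,\delta$ for $\nu_{11},\nu_{12},\nu_{21},\nu_{22}$.
The six equations (\ref{Eflow}) show that these are coordinates on $H^-$ and that
\begin{gather*}
\nu_{13}=-(\alpha+\beta), \quad \nu_{23}=-(\gamma+\delta), \quad \nu_{31}=-(\alpha+\gamma), \quad \nu_{32}=-(\beta-\delta),\\
\nu_{e'}=\alpha+\beta+\gamma-\delta, \qquad \nu_{e''}=\alpha+\beta+\gamma+\delta.
\end{gather*}
The eight forms $\nu_{ij}^2$ have the same span as
$\alpha^2,\beta^2,\gamma^2,\delta^2,\alpha\beta,\gamma\delta,\alpha\gamma,\beta\delta$.
Modulo this span, $\nu_{e'}^2 \equiv 2(\beta\gamma-\alpha\delta)$ and $\nu_{e''}^2 \equiv 2(\beta\gamma+\alpha\delta)$.
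So the ten squares are linearly independent over $\QQ$.

Suppose $g \leq 3$ and let all signs be $1$. Then $H^- \simeq H_1(\Gamma,\QQ)$.
For $g=1$, take a loop at $v_0$.
For $g=2$, take two vertices joined by three edges; for $g=3$, take the complete graph on four vertices. In both cases insert $v_0$ in one edge.
Up to sign, the forms $\nu_e$ are the $\alpha_i$ and the $\alpha_i-\alpha_j$ for suitable coordinates $\alpha_1,\ldots,\alpha_g$.
Their squares span all quadratic forms.
\end{proof}

\subsection{Dominance of the Prym map}

We say that a principally polarized abelian variety in characteristic $2$ is {\it generic} if its moduli point is the generic point of $\CA_g \otimes \FF_2$.
The next proof bounds the number of moduli from below by the rank of a local monodromy group.
A similar use of local monodromy appears in \cite{BF}.

\begin{proposition} \label{Pdominant}
Let $g \leq 4$.
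Let $(B,b)$ be a pointed curve over a perfect field $K$ whose moduli point is the generic point of $\CM_{g,1} \otimes \FF_2$.
If $s$ is transcendental over $K$, then $P_s$ is generic.
\end{proposition}

\begin{proof}
Choose $\Gamma$ and $\epsilon$ as in Lemma \ref{Lgraph}, and let $\CC \to \CB$ be as in Lemma \ref{Ldeform}.
The field $E=k((t_1))\cdots((t_m))$ contains $R$.
It is henselian for a valuation with value group $\ZZ^m$ and residue field $k$.
Let $P$ be the Prym variety of $\CC_E \to \CB_E$. We first show that $P$ is generic.

Let $\ell$ be an odd prime and let $H=H^1(\CC_{\overline{E}},\QQ_\ell)$.
The nodes $e^+$ and $e^-$ of $\CC$ both have local equation $xy=t_e$.
By the Picard-Lefschetz formula (\cite[IX, \S 12]{SGA7}, \cite[III.8]{FC}),
the Galois group of $E$ acts on $H$ through its quotient $\ZZ_\ell(1)^m$ defined by the $\ell$-power roots of the $t_e$.
A generator of the factor for $e$ acts as $1+N_e$.
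Up to a non-zero scalar, $N_e$ is the composition
$$H \twoheadrightarrow H_1(\tilde\Gamma,\QQ_\ell) \to H^1(\tilde\Gamma,\QQ_\ell) \hookrightarrow H,$$
where the middle map is given by the sum of the squares of the coefficients of $e^+$ and $e^-$.
The product of any two of the $N_e$ is zero.
The anti-invariant part of $H$ is $H^1(P_{\overline{E}},\QQ_\ell)$, and on it $N_e$ corresponds to the form $2\nu_e^2$.
By Lemma \ref{Lgraph}, the image of the Galois group on $H^1(P_{\overline{E}},\QQ_\ell)$ is isomorphic to $\ZZ_\ell^{g(g+1)/2}$.
This remains true if $E$ is replaced by a finite extension.

Let $r$ be the transcendence degree of the moduli point of $P$.
After replacing $E$ by a finite extension, $P$ descends to a subfield $E_0 \subset E$ which contains $k$ and has transcendence degree $r$ over $k$.
The residue field of $E_0$ is $k$, and its value group is free of some finite rank $r_0$.
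Elements with linearly independent values are algebraically independent over $k$, so $r_0 \leq r$.
The Galois group of $E$ maps into an inertia group of $E_0$.
This inertia group is an extension of $\prod_{\ell' \neq 2}\ZZ_{\ell'}^{r_0}$ by a pro-$2$ group, and it has $\ZZ_\ell^{g(g+1)/2}$ as a subquotient.
Therefore $g(g+1)/2 \leq r_0 \leq r$, and $P$ is generic.

The pointed curves $B$ and $\CB_E$ have the same moduli point.
So they become isomorphic over some algebraically closed field $\Omega$ containing both $K$ and $E$.
By Proposition \ref{Plinear}(3), $P_\Omega \simeq P_{s_0}$ for some $s_0 \in \Omega$.
By Proposition \ref{Plinear}(2), the Prym construction gives a morphism from an open subset of the affine line over $\Omega$ to $\CA_g \otimes \FF_2$.
It sends the point $s_0$ to the generic point, so it also sends the generic point of the line to the generic point.
\end{proof}

\subsection{Unirationality} \label{Smain}

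Theorem \ref{T1} is contained in the following statement, which also supplies a family over the parameter space.

\begin{theorem} \label{Tmain}
Let $1 \leq g \leq 4$ and $n \geq 0$.
Over some field $\FF_2(y_1,\ldots,y_r)$ of rational functions, there is a tuple $(A,\Theta,x_1,\ldots,x_n)$
whose moduli point is the generic point of $X_g^n \otimes \FF_2$.
\end{theorem}

\begin{proof}
For $g=1,2,3,4$ respectively, consider the linear system of plane cubics, of curves of type $(2,3)$ on $\PP^1 \times \PP^1$,
of plane quartics, and of curves of type $(3,3)$ on $\PP^1 \times \PP^1$.
In each case the general curve of genus $g$ occurs in the system.
This is standard for $g \leq 3$.
For $g=4$, the canonical model of a smooth curve of type $(3,3)$ lies on a unique quadric, namely $\PP^1 \times \PP^1$.
So these curves have $15-6=9$ moduli, while $\CM_4$ is irreducible of dimension $9$ by \cite{DM}.

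The variety of pairs $(B,b)$, with $B$ in the linear system and $b \in B$, is a projective bundle over the ambient surface.
It is therefore rational over $\FF_2$, and it dominates $\CM_{g,1}$.
Let $K$ be the perfect closure of its function field and let $(B,b)$ be the generic pair. This pair is admissible.

Let $K'$, $s$ and $x_1,\ldots,x_n$ be as in Proposition \ref{Ppoints}.
Give $P_s$ the principal polarization $\Theta$ of Lemma \ref{Lprym}.
The moduli point of $(P_s,\Theta,x_1,\ldots,x_n)$ lies above the generic point of $\CA_g$ by Proposition \ref{Pdominant}.
It is generic in its fibre by Proposition \ref{Ppoints}.
So it is the generic point of $X_g^n$.
Finally, $K'$ is perfectly rational over $\FF_2$, so it is an increasing union of rational function fields.
The tuple is defined over one of them.
\end{proof}

\section{Ordinary cusp forms and open questions} \label{S4}

This section relates the birational geometry of $X_g^n$ in characteristic $p$ to the $p$-adic properties of Siegel modular forms.

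\subsection{Frobenius eigenvalues}

We use the following result of Sawin, which is a variant of one of Ekedahl.

\begin{theorem}[{\cite[Section 1]{Saw}}] \label{Tsawin}
Let $X$ be a geometrically integral variety of dimension $N$ over a field with $Q$ elements, not necessarily smooth or proper.
Suppose that $X$ is geometrically unirational and $i<2N$, or that $X$ is geometrically uniruled and $i=N$.
Then every eigenvalue of the geometric Frobenius on $H^i_c(X_{\overline{\FF}_Q},\QQ_\ell)$ divides $Q^{N-1}$ in the ring of algebraic integers.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $X=X_g^n \otimes \overline{\FF}_2$ and $N=\dim X$.
Since $X$ is the quotient of a smooth variety by a finite group, its $\QQ_\ell$-cohomology satisfies Poincar\'e duality.
So the eigenvalues on $H^j(X,\QQ_\ell)$ have the form $2^N/\mu$, where $\mu$ is an eigenvalue on $H_c^{2N-j}(X,\QQ_\ell)$.
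For $j>0$, they are divisible by $2$ by Theorems \ref{T1} and \ref{Tsawin}.
The Leray spectral sequence of an abelian scheme degenerates.
By the K\"unneth formula, $H^i(\CA_g \otimes \overline{\FF}_2,\VV^{\otimes n})$ is therefore a subquotient of $H^{i+n}(X,\QQ_\ell)$.
\end{proof}

\subsection{An obstruction from Fourier coefficients}

Let $S_w^g(\ZZ)$ be the group of Siegel cusp forms $\Phi=\sum a(T)q^T$ of degree $g$, weight $w$ and level one with coefficients in $\ZZ$.
Here $T$ runs over the positive definite half-integral matrices.
This group is a lattice in the space of complex cusp forms \cite[V.1]{FC}.
We call $\Phi$ {\it $p$-nilpotent} if there exists $r$ such that $p$ divides $a(p^rT)$ for all $T$.
For $g=1$, the next result is due to Sawin \cite[Section 2]{Saw}, who used the Eichler-Shimura relation.

\begin{proposition} \label{Pobstruction}
Let $n \geq 1$. If $X_g^n$ is uniruled over $\overline{\FF}_p$, then every form in $S^g_{g+1+n}(\ZZ)$ is $p$-nilpotent.
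\end{proposition}

\begin{proof}
Suppose that $\Phi \in S^g_{g+1+n}(\ZZ)$ is not $p$-nilpotent.
Let $k=\overline{\FF}_p$ and $N=\dim X_g^n$.

Fix $M \geq 3$ prime to $p$.
Let $Y$ be the $n$-fold fibre power of the universal abelian scheme with symplectic level $M$ structure over $\ZZ_p[\zeta_M]$.
The group $G=\Sp_{2g}(\ZZ/M)$ acts on $Y$, and $Y_k/G=X_g^n \otimes k$.
We use a toroidal compactification $\overline{Y}$ of $Y$ as in \cite[VI.1]{FC} and \cite{Lan}.
For suitable cone decompositions, it is smooth and projective over $\ZZ_p[\zeta_M]$,
its boundary $\partial$ is a relative normal crossings divisor,
and it maps to a toroidal compactification of the base.
The bundle $\Omega^N_{\overline{Y}}(\partial)$ is the pullback of the $(g+1+n)$th power of the determinant of the Hodge bundle.
Since $\Phi$ is a cusp form, it defines a regular $N$-form $\omega$ on $\overline{Y}$, and $\omega|_Y$ is $G$-invariant.

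Consider a zero-dimensional boundary stratum above the standard cusp.
There $\overline{Y}$ is formally a smooth toric chart for a torus with coordinates $q_{ij}^{1/M}$ ($i \leq j$) and $z_1,\ldots,z_{ng}$.
Up to a unit constant,
$$\omega=\Big(\sum_T a(T)q^T\Big)\bigwedge_{i \leq j} \frac{dq_{ij}}{q_{ij}} \wedge \bigwedge_i \frac{dz_i}{z_i}.$$
On the special fibre, the $r$th power of the Cartier operator replaces the coefficient $a(T)$ by $a(p^rT)$.
So no power of the Cartier operator kills the reduction $\omega_k$.

The Cartier operator is dual to Frobenius on $H^N(\overline{Y}_k,\CO)$,
and the stable image of Frobenius is spanned by fixed vectors.
So some Frobenius-fixed class pairs non-trivially with $\omega_k$.
By Artin-Schreier theory, this class comes from $H^N(\overline{Y}_k,\ZZ/p)$.
It lifts to $H^N(\overline{Y}_k,\ZZ_p)$ because $H^{N+1}(\overline{Y}_k,\ZZ/p)=0$.
Let $\xi$ be the image of a lift in
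$$H^N_{\rm cris}(\overline{Y}_k/W(k))=H^N_{\rm dR}(\overline{Y}_{W(k)}).$$
Then $\xi$ is fixed by Frobenius, and the cup product $\langle \xi,\omega \rangle \in W(k)$ is non-zero modulo $p$.
Thus the linear form $\langle \cdot,\omega \rangle$ is non-zero on the slope zero part $H_0$ of rational crystalline cohomology.

We next pass to $G$-invariants.
Let $Z$ be the sum, over $\gamma \in G$, of the closures of the graphs of $\gamma$ in $\overline{Y} \times \overline{Y}$.
The action of $Z$ on de Rham cohomology agrees with the action of its special fibre on crystalline cohomology \cite[Appendix B]{GM}.
Let $Q$ be the cardinality of the residue field of $\ZZ_p[\zeta_M]$ and let $F$ be the $Q$-power Frobenius.
Then $Z^*$ commutes with $F$ and preserves $H_0$.
Since $\omega$ is a $G$-invariant form of top degree, $Z_*\omega=|G|\omega$.
Hence $\langle Z^*x,\omega \rangle=|G|\langle x,\omega \rangle$ for all $x$, and so $|G|$ is an eigenvalue of $Z^*$ on $H_0$.
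Thus $Z^*$ and $F$ have a common eigenvector with eigenvalues $|G|$ and $\mu$, where $\mu$ is a $p$-adic unit.
In particular, the algebraic integer $\mu$ is not divisible by $Q$.

By \cite[Thm.\ 2]{KM}, each correspondence $(Z^*)^iF^j$ has the same rational trace on crystalline and on $\ell$-adic cohomology in degree $N$.
So there is a common eigenvector $\eta \in H^N(\overline{Y}_k,\overline{\QQ}_\ell)$ with eigenvalues $|G|$ and $\mu$.
By purity, the eigenvalues of $F$ on cohomology with supports in $\partial$ are divisible by $Q$. So $\eta|_Y \neq 0$.
Also $|G|\,\eta|_Y=\sum_\gamma \gamma^*(\eta|_Y)$, so $\eta|_Y$ is $G$-invariant.
By duality, $Q^N/\mu$ is an eigenvalue on $H^N_c(Y_k,\QQ_\ell)^G=H^N_c(X_g^n \otimes k,\QQ_\ell)$.
It does not divide $Q^{N-1}$, so $X_g^n$ is not uniruled by Theorem \ref{Tsawin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The first statement follows from Theorem \ref{T1} and Proposition \ref{Pobstruction} with $n=w-g-1$.
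For $w \geq g+1$, the operator $T(p)$, in its classical normalization, preserves $S_w^g(\ZZ)$.
Modulo $p$, it sends $\sum a(T)q^T$ to $\sum a(pT)q^T$; this is seen from the formula for its action on Fourier coefficients \cite{AZ}.
So $T(2)$ is nilpotent on $S_w^g(\ZZ)/2$, which gives the second statement.
\end{proof}

\subsection{Abelian fourfolds when $p \geq 11$}

We recall the Ikeda lift to degree $4$ from \cite[Section 3]{Ike}.
Let $f$ be a normalized elliptic cusp eigenform of level one and weight $2\kappa$, with $\kappa$ even.
For each prime $l$, let $\beta_l$ be either root of $x^2-a_l(f)x+l^{2\kappa-1}$.
For a positive definite half-integral matrix $T$ of size $4$, write $\det(2T)=d_T\prod_l l^{2e_l(T)}$,
where $d_T$ is $1$ or a fundamental discriminant.
There is a non-zero cusp form of degree $4$, weight $\kappa+2$ and level one with coefficients
\begin{equation} \label{Eikeda}
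a(T)=c(d_T)\prod_l \beta_l^{e_l(T)}F_l(T,l^{\kappa-3}/\beta_l).
\end{equation}
Here the $c(d)$ are the coefficients of the form of half-integral weight attached to $f$, and can be taken in a number field.
The polynomial $F_l(T,x) \in \ZZ[x]$ comes from the local Siegel series.
It has constant term $1$, and it does not change when $T$ is multiplied by an $l$-adic unit.

\begin{lemma} \label{Likeda}
If $a_p(f)$ is a unit at some prime above $p$, then $X_4^n$ is not uniruled over $\overline{\FF}_p$ for $n \geq \kappa-3$.
\end{lemma}

\begin{proof}
Fix a prime $\mathfrak p$ above $p$ at which $a_p(f)$ is a unit, and take $\beta_p$ to be the unit root.
Since $\kappa \geq 6$, the factor at $p$ in (\ref{Eikeda}) is a $\mathfrak p$-adic unit for every $T$.
The other factors do not change when $T$ is replaced by $pT$.
So $a(p^rT)$ and $a(T)$ have the same valuation for all $r$.

Scale the form so that its coefficients are $\mathfrak p$-integral and one of them is a unit.
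It is then a $\mathfrak p$-integral linear combination of a basis of $S^4_{\kappa+2}(\ZZ)$.
Therefore some member of this basis is not $p$-nilpotent.
By Proposition \ref{Pobstruction}, $X_4^{\kappa-3}$ is not uniruled.
For $n>\kappa-3$, the general fibre of $X_4^n \to X_4^{\kappa-3}$ is an abelian variety and contains no rational curve.
So $X_4^n$ is not uniruled either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $p \nmid \tau(p)$, apply Lemma \ref{Likeda} to the discriminant form, for which $\kappa=6$.
This proves the second statement.
It also covers $p=11$, since $\tau(11)=534612 \equiv 1 \bmod 11$.

Suppose $p \geq 13$. We argue as in \cite[Section 3]{Saw}.
There is a form $f_0 \in S^1_{p-1}(\ZZ)$ which is non-zero modulo $p$.
The operator $\sum a_jq^j \mapsto \sum a_{pj}q^j$ is bijective on the reductions of forms of weight $p-1$ by \cite[Thm.\ 6]{Se:mod}.
So $f_0$ is not $p$-nilpotent.
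The Eisenstein series $E_{p-1}$ is congruent to $1$ modulo $p$, so $f_0E_{p-1}$ has the same reduction as $f_0$.
Thus $T(p)$ is not nilpotent modulo $p$ on cusp forms of weight $2(p-1)$,
and some eigenform of this weight satisfies the hypothesis of Lemma \ref{Likeda}.
The lemma with $\kappa=p-1$ completes the proof.
\end{proof}

\subsection{Open questions}

\paragraph{Question 1:}
Is $X_4^n$ unirational for every $n$ when $p=3$, $5$ or $7$?

\smallskip

For these primes there are no ordinary elliptic cusp forms of level one \cite[Section 3]{Saw}, so Lemma \ref{Likeda} does not apply.
By Proposition \ref{Pobstruction}, a single cusp form of degree $4$ which is not $p$-nilpotent would give a negative answer.

\paragraph{Question 2:}
Is $X_5^n$ unirational for every $n$ when $p=2$?

\smallskip

The minimal covers of curves of genus $g$ depend on $3g-1$ parameters.
For $g=5$ this is one less than $\dim \CA_5$, so the construction of Section \ref{S3} does not reach the general abelian fivefold.

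\end{document}
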